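\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{example}[defn]{Example}
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Loop}{\Omega_{x_0}M}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\PF}{\mathrm{PF}_\infty}
\newcommand{\LPRep}{\mathrm{LPRep}}
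\newcommand{\PT}{\mathrm{PT}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Tot}{Tot}

\title{A Short Proof Of The Projectively Flat Riemann-Hilbert Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Antweiler's theorem that projectively flat graded vector bundles on a connected, possibly non-compact manifold are equivalent to logarithmic projective representations of its based loop space. For each fixed curvature we also recover the quasi-equivalences between projectively flat superconnections, curved representations of the loop space, curved $\infty$-local systems and twisted sheaves with finite locally constant cohomology. All our comparison functors are strict dg-functors. The one to representations takes singular chains on the path space with coefficients in differential forms on the simplices. Truncation reduces each comparison to ungraded bundles, and a \v Cech argument reduces it to a line bundle on a ball. Neither higher holonomy nor the uncurved higher correspondence is needed.
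\end{abstract}

\tableofcontents

\section{Introduction and outline}

Let $M$ be a connected smooth manifold and let $\K$ be $\R$ or $\mathbb C$. A $\K$-linear local system on $M$ has three classical descriptions:
\begin{enumerate}
\item as a vector bundle with a flat connection,
\item as a representation of $\pi_1(M;x_0)$, and
\item as a locally constant sheaf, or as a rule for transport along singular edges.
\end{enumerate}
Each description has a differential graded refinement. Block and Smith \cite{BS}, building on Igusa \cite{Igusa}, compared flat superconnections with $\infty$-local systems by iterated integrals. Holstein \cite{Holstein} compared $\infty$-local systems with sheaves and with modules over chains on the loop space. Arias Abad and Sch\"atz \cite{AS} went directly from superconnections to such modules, using iterated integrals and a theorem of F\'elix, Halperin and Thomas. Chuang, Holstein and Lazarev \cite{CHL} reproved the theorem of Block and Smith through sheaves, using a homotopy invariance theorem for Maurer-Cartan elements.

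Antweiler \cite{Ant} extended these equivalences to superconnections whose curvature is a scalar 2-form $h$. His proof is the only one we know in the curved case. It constructs $A_\infty$-functors from holonomy forms of all orders and coherent maps from cubes to simplices. To show that they are equivalences, it uses homotopy transfer, a lifting theorem for Maurer-Cartan elements, and the uncurved comparison of \cite{AS}. The more general integration functor of Holtrop and Pedregal \cite{HP} is also built from iterated integrals. We will prove the curved correspondence without these tools.

Section \ref{secPrelim} lists the textbook facts that we use. In Section \ref{secTw} we filter a twisted complex over a cdg-category $\C$ by kernels and images. This gives a criterion which involves only the subcategory $\C^0$ of ungraded flat objects.

\begin{thm*}[\ref{criterion}]
Let $\C$ be split. An $A_\infty$-functor $\F$ from $\Tw(\C)$ to a pretriangulated dg-category is quasi-fully faithful as soon as its restriction to $\C^0$ is. Its essential image then consists of the objects which have a tower with layers in $\F(\C^0)$.
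\end{thm*}

This implies the equivalence criterion of \cite[Section 3.3]{Ant}, without its twist-closedness hypotheses.

Section \ref{secLoop} contains the main construction. Let $P$ be the space of paths ending at $x_0$, with starting point map $\ev:P\to M$. There is a canonical 1-form $\theta$ on $P$ with $d\theta=-\ev^*h$. So if $D$ is a superconnection on $E$ with $D^2=h$, then $D+\theta$ is flat over $P$, and we can form the complex
\[
\Phi(E)=\bigoplus_{\tau:\Delta^n\to P}\Omega^*(\Delta^n;\tau^*\ev^*E)[n].
\]
Concatenation makes it a dg-module over the algebra $A_h$ of twisted chains on the Moore loop space $\Loop$. Morphisms act by wedge product, so $\Phi$ is a strict dg-functor and there are no higher coherences to verify.

\begin{thm*}[\ref{fixed}]
The functor $\Phi$ induces an $A_\infty$-quasi-equivalence between the dg-category $\PP(M)^\infty[h]$ of superconnections with curvature $h$ and the dg-category $\Rep(A_h)^\infty$ of curved representations of $\Loop$.
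\end{thm*}

Tensoring with a line bundle changes $\Phi$ only by the holonomy of that line bundle. Letting the curvature vary, we obtain the main theorem of \cite{Ant}.

\begin{thm*}[\ref{main}]
The functors $\Phi$ induce an equivalence of categories
\[
\PF(M)\to\LPRep(\Loop).
\]
Antweiler's functor $\mathrm{PRep}(M)$ between these categories is an equivalence as well.
\end{thm*}

Section \ref{secSheaves} treats the two remaining models by a single argument.

\begin{thm*}[\ref{sheaves}]
There are dg-functors $\PP(M)^\infty[h]\to\D^{\check h}_{\mathrm{fclc}}\leftarrow\Loc(M)^\infty[H]$, both quasi-equivalences, to the dg-derived category of twisted sheaves with bounded, locally constant cohomology of finite rank.
\end{thm*}

The proofs run in parallel. For ungraded bundles $E,F$ of curvature $h$, each model supplies a complex for every open set $U\subset M$, and it suffices to compare these complexes on balls.
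\begin{center}
\begin{tabular}{|l|l|}
\hline
model & complex attached to $U$\\
\hline
superconnections & $\Omega^*(U;\Hom(E,F))$\\
representations & module maps from chains on $\ev^{-1}U$ to $F_{x_0}$\\
$\infty$-local systems & $C^*(U;\Hom(E,F))$\\
twisted sheaves & derived maps between sheaves of solutions on $U$\\
\hline
\end{tabular}
\end{center}

Several ideas are borrowed. The definitions are Antweiler's, and a reduction to ungraded objects appears in \cite{AS,Ant}; ours is the usual d\'evissage by truncations \cite{BBD}. The \v Cech argument is Weil's proof of the de Rham theorem \cite{Weil}. Resolving the trivial module by chains on the path space is classical \cite{Adams,FHT}. Forms on simplices are used in \cite{Dupont}, and Irie \cite{Irie} combines chains with forms, in a different complex, to obtain strict operations on loop spaces. The passage through sheaves follows \cite{BS,CHL} and \cite[Section 7]{Ant}.

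Our equivalences use no result of \cite{Ant}. Since that paper states its theorems for particular holonomy functors, we also prove that those functors are equivalences (Corollaries \ref{holRep} and \ref{holLoc}, and the second assertion of Theorem \ref{main}). Only these three assertions refer to his construction. We do not treat his results on the Dolbeault algebra or on general ringed spaces.

\section{Preliminaries}\label{secPrelim}

\subsection{Bundles and descent}

The manifold $M$ is connected, second countable and without boundary. We fix $x_0\in M$ and a closed $\K$-valued 2-form $h$. Complexes are graded cohomologically, so $n$-chains have degree $-n$. Singular simplices are smooth, and $\PT$ denotes parallel transport.

A \emph{ball} is an open subset of $M$ diffeomorphic to $\R^{\dim M}$. We fix a good cover $(U_i)$, so that every non-empty finite intersection $U_{\mathbf i}$ is a ball \cite[\S5]{BT}.

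An \emph{$h$-bundle} is a vector bundle of finite rank with a connection of curvature $h\cdot1$. If $E,F$ are $h$-bundles, then $\Hom(E,F)$ is flat. On a ball we can write $h=d\beta$, and then $\nabla-\beta$ is flat. Hence every $h$-bundle on a ball is a sum of copies of the line bundle $(\K,d+\beta)$. The parallel endomorphisms of a line bundle on a connected manifold are the scalars.

A presheaf $G$ of non-negatively graded complexes \emph{has descent} if the map from $G(M)$ to the \v Cech complex $\Tot\prod_{\mathbf i}G(U_{\mathbf i})$ is a quasi-isomorphism. Comparison of first quadrant double complexes gives:

\begin{lemma}\label{cech}
A map between presheaves with descent which is a quasi-isomorphism on each $U_{\mathbf i}$ is a quasi-isomorphism on $M$.\qed
\end{lemma}

Forms with values in a flat bundle have descent, by partitions of unity. So do complexes of flabby sheaves. Singular cochains with local coefficients have descent by the dual of the theorem on small simplices \cite[\S15]{BT}. We use that theorem in the following form. Let $Y$ be $M$ or the path space $P$ of Section \ref{secLoop}, let $Y_U$ be the part lying over $U\subset M$, and let $\mathcal L$ be a local system on $Y$. Then
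\begin{equation}\label{small}
\Tot\bigoplus_{\mathbf i}C_*(Y_{U_{\mathbf i}};\mathcal L)\to C_*(Y;\mathcal L)\quad\text{is a quasi-isomorphism.}
\end{equation}
Indeed, the indices $i$ such that a given simplex lies over $U_i$ span a full simplex of the nerve. So the left side resolves the subcomplex of simplices lying over some $U_i$. Barycentric subdivision preserves smoothness and shows that this subcomplex computes the homology of $Y$.

\subsection{Dg-categories and modules}

All $A_\infty$-functors are unital. We need three standard facts, valid over any field; see \cite{BK}, \cite[Section 4]{Keller} and \cite[Sections 1--3]{Seidel}.
\begin{enumerate}
\item[(D1)] Every dg-category embeds in its pretriangulated hull. There, a sequence $X'\to X\to X''$ of closed degree $0$ morphisms which is split exact after forgetting differentials is part of an exact triangle. An $A_\infty$-functor to a pretriangulated dg-category extends to the hull and is exact on $H^0$.
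\item[(D2)] A quasi-equivalence has a quasi-inverse $A_\infty$-functor.
\item[(D3)] Let $A$ be a unital dg-algebra. The homologically unital left $A_\infty$-modules form a pretriangulated dg-category $\Mod(A)$, with
\[
\Hom_\infty(V,W)=\prod_{k\ge0}\Hom_\K((sA)^{\otimes k}\otimes V,W).
\]
Quasi-isomorphisms are invertible in $H^0\Mod(A)$. For a dg-module $W$, evaluation at $1$ is a quasi-isomorphism $\Hom_\infty(A,W)\to W$.
\end{enumerate}
A linear map $\kappa:V\to W$ between dg-modules is a morphism concentrated in $k=0$. Its differential has two components: the usual differential of $\kappa$ for $k=0$ and, up to sign, the failure of $\kappa$ to be $A$-linear for $k=1$. In particular, dg-modules and $A$-linear maps form a dg-subcategory of $\Mod(A)$.

\section{Twisted complexes and their truncations}\label{secTw}

\subsection{Three cdg-categories}

We recall the definitions of \cite{Ant}. A \emph{cdg-category} $\C$ is a non-negatively graded linear category with a zero object, a derivation $\nabla$ of degree $1$ on morphisms, and closed elements $R_E\in\Hom^2(E,E)$ such that $\nabla^2f=R_Ff-fR_E$ for $f:E\to F$. The objects with $R_E=0$ are called \emph{flat} and form a dg-category $\C^0$.

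We call $\C$ \emph{split} if its closed degree $0$ morphisms form an abelian category in which every short exact sequence is split by degree $0$ morphisms of $\C$, not necessarily closed.

\begin{defn}
An object of the dg-category $\Tw(\C)$ is a sequence $(E^n)_{n\in\mathbb Z}$ of objects of $\C$, almost all zero, with $\E=\E_0+\E_2+\E_3+\dots$, where $\E_k\in\bigoplus_n\Hom^k(E^n,E^{n+1-k})$ and
\begin{equation}\label{MC}
\nabla\E+\E^2+R=0.
\end{equation}
Morphisms are matrices of morphisms of $\C$, graded by total degree and composed with Koszul signs. The differential is $df=\nabla f+[\E,f]$. We identify $\C^0$ with the objects concentrated in degree $0$.
\end{defn}

In the following examples, the superscript $\infty$ denotes $\Tw$ of the category with superscript $pre$.

\begin{example}
The objects of $\PP(M)^{pre}[h]$ are vector bundles with connection. Morphisms are $\Omega^*(M;\Hom(E,F))$, and $R_E=\nabla^2-h$. The flat objects are the $h$-bundles. An object of $\PP(M)^\infty[h]$ is a graded bundle with a superconnection $D=\nabla+\E$ satisfying $D^2=h$.
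\end{example}

\begin{example}\label{exLoc}
Put $H(\sigma)=\exp\int_\sigma h$ for 2-simplices $\sigma$ of $M$. Given families $(X_x)$, $(Y_x)$ of finite-dimensional vector spaces indexed by $M$, an $n$-cochain $f$ assigns to each $n$-simplex a linear map $f(\sigma):X_{\sigma_0}\to Y_{\sigma_n}$. For cochains $f,g$ of degrees $n,m$ set
\[
(g\cup f)(\sigma)=H(\sigma_{0,n,n+m})\,g(\sigma_{n,\dots,n+m})f(\sigma_{0,\dots,n}),\qquad
\delta f=\sum_{i=1}^n(-1)^{i+n+1}f\circ\partial_i .
\]
An object of $\Loc(M)^{pre}[H]$ is a family with a 1-cochain $p$ which is the identity on constant edges. Morphisms are cochains, and
\begin{equation}\label{pre}
\nabla f=\delta f+p\cup f-(-1)^{|f|}f\cup p,\qquad R=\delta p+p\cup p .
\end{equation}
The objects of $\Loc(M)^\infty[H]$ are the \emph{curved $\infty$-local systems}.
\end{example}

\begin{example}
Let $A$ be a dg-algebra in non-positive degrees, with unnormalized bar coalgebra $BA$. An object of $\Rep(A)^{pre}$ is a finite-dimensional space $V$ with a linear map $p:A^0\to\mathrm{End}(V)$ such that $p(1)=1$. Morphisms are $\Hom(BA,\Hom(V,W))$. We use \eqref{pre} again, with $\cup$ the convolution product and $\delta$ dual to the bar differential.

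Equation \eqref{MC} says that $p+\E$ is an $A_\infty$-module structure. Thus $\Rep(A)^\infty$ is the full subcategory of $\Mod(A)$ of finite-dimensional modules on which $1$ acts as the identity. The flat objects are the finite-dimensional $H^0(A)$-modules.
\end{example}

All three cdg-categories are split. A closed degree $0$ morphism is a map commuting with the connections or with $p$, and in the first case it has constant rank. So kernels and cokernels can be formed fibrewise. Short exact sequences of vector bundles and of vector spaces split.

\subsection{A criterion for quasi-equivalences}

\begin{defn}
A \emph{tower} for an object $Y$ of a triangulated category is a finite sequence of exact triangles
\[
Z^n[-n]\to Y_n\to Y_{n+1}\to Z^n[1-n],\qquad a\le n\le b,
\]
with $Y_a\cong Y$ and $Y_{b+1}=0$. The objects $Z^n$ are its \emph{layers}.
\end{defn}

\begin{lemma}\label{tower}
If $\C$ is split, every object of $\Tw(\C)$ has a tower, in the pretriangulated hull, with layers in $\C^0$.
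\end{lemma}

\begin{proof}
Let $X=(E^*,\E)$. Suppose that $i:E'^*\to E^*$ is a degreewise closed monomorphism with $\E i=i\E'$ for some $\E'$, and let $q$ be its cokernel. The sequence splits and $q\E i=0$, so $q\E=\E''q$ for some $\E''$. The maps $i,q$ commute with $\nabla$ and $R$, and they have a left and a right inverse respectively. Hence $\E'$ and $\E''$ satisfy \eqref{MC}. We obtain a \emph{subobject} $X'$ and, by (D1), a triangle $X'\to X\to X/X'$.

Now let $X$ be concentrated in degrees $[n,b]$. By \eqref{MC}, $\nabla\E_0=0$ and $\E_0^2=0$. All other components of $\E$ lower the degree. Therefore $\E$ vanishes on $Z=\ker(\E_0:E^n\to E^{n+1})$. So $Z[-n]$ is a subobject, and \eqref{MC} for it says $R_Z=0$.

In $X/Z[-n]$, the term $E^n/Z$ in degree $n$ and its image under $\E_0$ in degree $n+1$ form a subobject $N$. The inverse $k$ of $\E_0:N^n\to N^{n+1}$ satisfies $\nabla k=0$. Thus $dk=\E_0k+k\E_0=1$, since all remaining terms would lower the degree by at least two. So $N$ is contractible, and $X/Z[-n]$ is isomorphic in $H^0$ to its quotient by $N$. This quotient is concentrated in degrees $[n+1,b]$, and we conclude by induction.
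\end{proof}

\begin{theorem}\label{criterion}
Let $\C$ be split, let $\mathcal T$ be a pretriangulated dg-category, and let $\F:\Tw(\C)\to\mathcal T$ be an $A_\infty$-functor which is quasi-fully faithful on $\C^0$. Then $\F$ is quasi-fully faithful. Its essential image consists of the objects which have a tower with layers in $\F(\C^0)$.
\end{theorem}

\begin{proof}
By (D1), $\F$ preserves towers. Lemma \ref{tower} and the five lemma, applied in each variable, show that it is quasi-fully faithful.

Conversely, take a tower with layers $\F(Z^n)$. We show by descending induction that $Y_n\cong\F(X_n)$ for some $X_n$ concentrated in degrees $\ge n$. The map $Y_{n+1}\to\F(Z^n)[1-n]$ comes from a closed degree $1$ morphism $w:X_{n+1}\to Z^n[-n]$. Every component of $w$ lowers the degree, so adding $w$ to the structure map of $X_{n+1}$ makes $Z^n[-n]\oplus X_{n+1}$ an object $X_n$ of $\Tw(\C)$. It is the shifted cone of $w$, so $\F(X_n)\cong Y_n$.
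\end{proof}

\begin{corollary}\label{twoSplit}
Let $\C$ and $\C'$ be split. An $A_\infty$-functor $\Tw(\C)\to\Tw(\C')$ which restricts to a quasi-equivalence $\C^0\to\C'^0$ is a quasi-equivalence.
\end{corollary}

\begin{proof}
Apply the theorem to the hull of $\Tw(\C')$, and Lemma \ref{tower} to $\C'$.
\end{proof}

\section{Graded vector bundles and representations of the loop space}\label{secLoop}

\subsection{The path space}

A \emph{Moore path} is a pair $(\gamma,l)$, where $l\ge0$ and $\gamma:\R\to M$ is smooth and constant on $(-\infty,\epsilon)$ and on $(l-\epsilon,\infty)$ for some $\epsilon>0$. A family parametrized by a manifold with corners $B$ is \emph{smooth} if the length and the map $\Gamma:B\times\R\to M$ are smooth and $\epsilon$ can be chosen locally uniformly. The concatenation $\alpha*\gamma$ traverses $\gamma$ first.

Let $P$ be the space of Moore paths ending at $x_0$. Put $\ev(\gamma)=\gamma(0)$ and $P_U=\ev^{-1}U$. The monoid $\Loop=\ev^{-1}(x_0)$ is the loop space of \cite{Ant}. It acts on each $P_U$ from the left.

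\begin{lemma}\label{paths}
The space $P$ is smoothly contractible. If $U$ is a ball and $\gamma_0\in P_U$, then $\alpha\mapsto\alpha*\gamma_0$ is a smooth homotopy equivalence $\Loop\to P_U$.
\end{lemma}

\begin{proof}
Fix a smooth $\varphi:\R\to[0,1]$ which is $0$ for $t\le\frac13$ and $1$ for $t\ge\frac23$. To contract $P$, let $s$ run through $[0,1]$ successively in
\begin{gather*}
(\gamma,\,l+s),\qquad(\gamma((1-s)t+sl\varphi(t)),\,l+1),\\
(\gamma((1-s)l\varphi(t)+sl),\,l+1),\qquad(x_0,\,(1-s)(l+1)).
\end{gather*}
For the second claim, identify $U$ with a vector space so that $\gamma_0(0)=0$. Let $r_y$ be the path $\varphi(t)y$ of length $1$, and let $\bar\gamma_0$ be the reverse of $\gamma_0$. Consider the map $P_U\to\Loop$ given by $\gamma\mapsto\gamma*r_{\gamma(0)}*\bar\gamma_0$. The two composites are
\[
\alpha\mapsto\alpha*(\gamma_0*r_0*\bar\gamma_0),\qquad\gamma\mapsto\gamma*r_{\gamma(0)}*(\bar\gamma_0*\gamma_0).
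\]
Each loop in parentheses equals $\gamma_0\circ\rho$ for a Moore loop $\rho$ in $\R$. We remove it by contracting $\rho$ linearly to its base point and then shrinking the length to zero. We remove $r_y$ in the same way, through $((1-s)\varphi(t)+s)y$.
\end{proof}

For a smooth family $\Gamma$ in $P$ and a form $\omega$ on $B\times\R$ which vanishes for $t\ge l$, put $\mathsf K\omega=\int_t^\infty\iota_{\partial_t}\omega\,dt'$. This is the homotopy operator of the Poincar\'e lemma, so
\begin{equation}\label{cartan}
d\mathsf K\omega+\mathsf Kd\omega=-\omega .
\end{equation}
We define a 1-form on $B$ by $\theta=\theta_h=(\mathsf K\Gamma^*h)|_{t=0}$. It is natural in the family.

\begin{lemma}\label{theta}
We have $d\theta=-\ev^*h$ and $\theta(\alpha*\gamma)=\theta(\alpha)+\theta(\gamma)$. For an $h$-bundle $E$, parallel transport to the end point is an isomorphism of flat bundles
\[
(\Gamma^*E,\nabla+\mathsf K\Gamma^*h)\cong(E_{x_0},d).
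\]
At $t=0$ it gives $\PT:(\ev^*E,\nabla+\theta)\cong(E_{x_0},d)$.
\end{lemma}

\begin{proof}
By \eqref{cartan}, $d\mathsf K\Gamma^*h=-\Gamma^*h$. This gives the first formula and shows that $\nabla+\mathsf K\Gamma^*h$ is flat. This connection is trivial for $t\ge l$, and it agrees with $\nabla$ in the $t$-direction, which gives the isomorphism. Finally, $\theta$ is an integral over the fibres of $B\times\R\to B$. It is therefore unchanged by fibrewise translation and additive under concatenation.
\end{proof}

\subsection{Chains with coefficients in forms}

Let $S$ be the simplicial monoid of smooth simplices in $\Loop$. On each $\alpha\in S_n$ the form $\theta$ is closed, so the functions $g:\Delta^n\to\K$ with $dg+\theta g=0$ form a line. We write $(\alpha,g)$ for its elements. Since $\theta$ is additive, the direct sum of these lines is a simplicial algebra with product $(\alpha,g)(\alpha',g')=(\alpha*\alpha',gg')$.

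Let $A=A_h$ be the dg-algebra of its normalized chains, with the shuffle product. If we scale $g$ to be $1$ at the last vertex, then $A_h$ becomes $C_*(S)$ with the last face of each simplex multiplied by $\exp\int\theta$, the integral taken over the last edge. This is the twisted chain algebra of \cite[Sections 5.1, 5.2]{Ant}. Thus $\Rep(A_h)^\infty$ is the category denoted there by $\Rep(\Loop)^\infty[e^{-H}]$.

\begin{defn}
Let $(E,D)$ be an object of $\PP(M)^\infty[h]$. By Lemma \ref{theta}, $(D+\theta)^2=0$ on every simplex of $P$. Hence
\[
[n]\longmapsto\bigoplus_{\tau:\Delta^n\to P}\bigl(\Omega^*(\Delta^n;\tau^*\ev^*E),\,D+\theta\bigr)
\]
is a simplicial cochain complex, with faces and degeneracies acting by pullback. It is a module over the simplicial algebra above, by
\[
(\alpha,g)\cdot(\tau,\omega)=(\alpha*\tau,g\omega).
\]
This action commutes with $D+\theta$, since $\theta$ is additive and $dg+\theta g=0$.

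Let $\Phi(E)=\Phi_h(E)$ be the direct sum total complex of its normalization, with differential $\partial+(-1)^n(D+\theta)$. The shuffle product makes it a dg-module over $A$. A morphism $f$ acts by $(\tau,\omega)\mapsto(-1)^{n|f|}(\tau,\ev^*f\wedge\omega)$. This action is $A$-linear and respects composition and differentials. We obtain a dg-functor
\[
\Phi:\PP(M)^\infty[h]\to\Mod(A).
\]
The same construction applies to bundles on an open set $U$, with $P_U$ in place of $P$.
\end{defn}

Let $E$ be an $h$-bundle on $U$. The pairs $(\tau,e)$ in which $e$ is a section with $(\nabla+\theta)e=0$ span a dg-submodule $C_U(E)$. It is the ordinary chain complex of $P_U$ with coefficients in the flat bundle $(\ev^*E,\nabla+\theta)$.

Now let $E$ be an $h$-bundle on $M$. Lemma \ref{theta} says that
\begin{equation}\label{constant}
g\,\PT(\alpha)\quad\text{and}\quad\PT(\tau)\,e\quad\text{are constant on their simplices.}
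\end{equation}
Thus $E_{x_0}$ is a dg-module over $A$: a 0-chain $(\alpha,g)$ acts by $g\,\PT(\alpha)$, and higher chains act by zero. Define
\[
u:\Phi(E)\to E_{x_0},\qquad u(\tau,\omega)=(-1)^{n(n-1)/2}\int_{\Delta^n}\PT(\tau)\,\omega,
\]
where forms of degree less than $n$ have integral zero.

\begin{lemma}\label{modules}
\begin{enumerate}
\item For an $h$-bundle $E$ on $M$, the maps $C_M(E)\hookrightarrow\Phi(E)\xrightarrow{u}E_{x_0}$ are quasi-isomorphisms of dg-modules.
\item Let $L$ be an $h$-bundle of rank one on a ball $U$. For any $\gamma_0\in P_U$ and $0\ne e\in L_{\gamma_0(0)}$, the map $A\to C_U(L)$, $a\mapsto a\cdot(\gamma_0,e)$, is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion is a quasi-isomorphism by the Poincar\'e lemma on each simplex, after filtering by $n$. The map $u$ is a chain map by Lemma \ref{theta} and Stokes' theorem. It commutes with the action of 0-chains, since $\PT$ is multiplicative. Acting on $(\tau,\omega)$ by a $k$-chain with $k>0$ produces forms of degree at most $n$ on $(n+k)$-simplices, and $u$ kills these. So $u$ is $A$-linear.

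Parallel transport identifies $C_M(E)$ with $C_*(P)\otimes E_{x_0}$, and the restriction of $u$ with the augmentation. Part 1 now follows from the contractibility of $P$.

The map in part 2 is induced, on chains with local coefficients, by the homotopy equivalence of Lemma \ref{paths}.
\end{proof}

\subsection{The equivalence for fixed curvature}

\begin{proposition}\label{ff}
The functor $\Phi$ is quasi-fully faithful on $h$-bundles.
\end{proposition}

\begin{proof}
For $h$-bundles $E,F$, consider the map of presheaves of non-negatively graded complexes
\[
I_U:\Omega^*(U;\Hom(E,F))\to\Hom_\infty(C_U(E),F_{x_0}),\qquad f\mapsto u\circ\Phi(f)|_{C_U(E)}.
\]
By Lemma \ref{modules}(1) and (D3), it suffices to show that $I_M$ is a quasi-isomorphism. The source has descent. So does the target, by \eqref{small}, because $\Hom_\infty(-,F_{x_0})$ preserves quasi-isomorphisms and turns sums into products.

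By Lemma \ref{cech} we may therefore work on a ball $U$. Both sides are additive in $E|_U$, so we may assume that $E|_U$ has rank one. By Lemma \ref{modules}(2) and (D3), evaluation at $(\gamma_0,e)$ is a quasi-isomorphism from the target to $F_{x_0}$. Its composite with $I_U$ kills forms of positive degree and sends a 0-form $f$ to $\PT(\gamma_0)f(\gamma_0(0))e$. This is a quasi-isomorphism by the Poincar\'e lemma.
\end{proof}

\begin{proposition}\label{es}
Every finite-dimensional $H^0(A)$-module $V$ is isomorphic to $E_{x_0}$ for some $h$-bundle $E$.
\end{proposition}

\begin{proof}
On a ball $U$, choose an $h$-bundle $L$ of rank one and put
\[
E_U=\Hom_{H^0(A)}(H^0C_U(L),V)\otimes L .
\]
This is canonically independent of $L$: an isomorphism between two choices is unique up to a scalar, and the scalar cancels. By Lemma \ref{modules}(2), $H^0C_U(L)$ is free on any generator $(\gamma_0,e)$. So $E_U$ is an $h$-bundle of rank $\dim V$, and restriction gives an isomorphism $E_U|_{U'}\cong E_{U'}$ for every ball $U'\subset U$. These isomorphisms are transitive, so the $E_{U_i}$ glue to an $h$-bundle $E$.

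Evaluation gives surjections $H^0C_U(E)\to V$ of modules, compatible with inclusions of balls. By \eqref{small} they define a surjection $E_{x_0}\cong H^0C_M(E)\to V$. The dimensions agree, so it is an isomorphism.
\end{proof}

\begin{theorem}\label{fixed}
The dg-functor $\Phi:\PP(M)^\infty[h]\to\Mod(A_h)$ is quasi-fully faithful and has the same essential image as the inclusion of $\Rep(A_h)^\infty$. It therefore induces an $A_\infty$-quasi-equivalence $\PP(M)^\infty[h]\to\Rep(A_h)^\infty$.
\end{theorem}

\begin{proof}
Theorem \ref{criterion} applies to the inclusion and, by Proposition \ref{ff}, to $\Phi$. By Lemma \ref{modules}(1) and Proposition \ref{es}, the possible layers are the same in both cases, up to isomorphism. The last assertion follows from (D2).
\end{proof}

\subsection{A formula on cohomology}

To let the curvature vary, we need the isomorphism of Proposition \ref{ff} explicitly. Let $E,F$ be $h$-bundles and let $f\in\Omega^n(M;\Hom(E,F))$ with $n\ge1$. On families in $P$ define the $(n-1)$-form
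\[
\hol_f(\gamma)=\int_0^l\PT_F(\gamma|_{[t,l]})\,(\iota_{\partial_t}\Gamma^*f)\,\PT_E(\gamma|_{[0,t]})\,dt .
\]
Let $T(f)\in\Hom^n_\infty(E_{x_0},F_{x_0})$ be concentrated in $k=1$, with $T(f)(\alpha,g)=\int_{\Delta^{n-1}}g\,\hol_f(\alpha)$. For $n=0$ put $T(f)=f(x_0)$.

\begin{proposition}\label{trans}
The map $T$ sends closed forms to closed morphisms and induces an isomorphism
\[
H^*(M;\Hom(E,F))\cong H^*\Hom_\infty(E_{x_0},F_{x_0}).
\]
\end{proposition}

\begin{proof}
Let $f$ be closed, and restrict $u$ to $C_M(E)$. This restriction is a surjective quasi-isomorphism. So it suffices to show that $T(f)\circ u\pm I_M(f)$ is a coboundary, with a sign depending only on $n$. For $n=0$ we have $T(f)\circ u=I_M(f)$, since $f$ is parallel.

For $n\ge1$ define $\kappa:C_M(E)\to F_{x_0}$ by $\kappa(\tau,e)=\int_{\Delta^{n-1}}\hol_f(\tau)e$ on $(n-1)$-chains, and by zero otherwise. In the trivializations of Lemma \ref{theta}, $\Gamma^*f$ is a closed form with values in $\Hom(E_{x_0},F_{x_0})$, the section $e$ is constant, and $\hol_f$ is $(\mathsf K\Gamma^*f)|_{t=0}$. Thus \eqref{cartan} gives $d(\hol_f\,e)=-\PT_F\,(\ev^*f)\,e$. By Stokes' theorem, the component of $d\kappa$ with $k=0$ is $\pm I_M(f)$.

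For the other component, take a $j$-chain $a=(\alpha,g)$ and an $m$-chain $z=(\tau,e)$ with $j+m=n-1$. The shuffles triangulate $\Delta^j\times\Delta^m$. Cutting the integral for $\hol_f$ at the point of concatenation, we get
\[
\kappa(az)=\int_{\Delta^j\times\Delta^m}\Bigl(g\,\hol_f(\alpha)\cdot\PT_E(\tau)e+g\,\PT_F(\alpha)\cdot\hol_f(\tau)e\Bigr).
\]
By \eqref{constant}, the first summand is pulled back from $\Delta^j$ and contributes only if $m=0$. The second is pulled back from $\Delta^m$ and contributes only if $j=0$. Hence $\kappa(az)-a\kappa(z)=T(f)(a)\,u(z)$. Altogether, $d\kappa=\pm I_M(f)\pm T(f)\circ u$.
\end{proof}

\begin{corollary}\label{holRep}
The holonomy functor $\Rep(M)^\infty[h]$ of \cite[Section 5.2]{Ant} is a quasi-equivalence.
\end{corollary}

\begin{proof}
By definition it sends an $h$-bundle $E$ to $E_{x_0}$. Its linear term on $h$-bundles is $T$, up to a sign in each degree; the weight $e^{s^\tau}$ used there is our $g$. Apply Propositions \ref{es} and \ref{trans} and Corollary \ref{twoSplit}.
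\end{proof}

\subsection{Varying the curvature}

We recall the two categories of the main theorem from \cite[Sections 5.1, 5.4]{Ant}.

\begin{defn}
An object of $\PF(M)$ is a closed 2-form $h$ with an object $E$ of $\PP(M)^\infty[h]$. A morphism $(h,E)\to(h',F)$ is a line bundle $\Lambda$ of curvature $h'-h$ with a class $f\in H^0\Hom(E\otimes\Lambda,F)$, taken up to parallel isomorphisms of $\Lambda$. Composition tensors the line bundles. Since $\mathrm{Aut}(\Lambda)=\K^*$, the set of morphisms is
\begin{equation}\label{homPF}
\bigsqcup_{[\Lambda]}H^0\Hom(E\otimes\Lambda,F)/\K^* .
\end{equation}
\end{defn}

A \emph{curvature element} $c$ is a $\K^*$-valued 2-cocycle on the normalized bar construction of $C_*(S;\mathbb Z)$. It has values $c(\tau)$ for $\tau\in S_1$ and $c(\alpha,\alpha')$ for $\alpha,\alpha'\in S_0$. It is \emph{logarithmic} if $c=\exp\eta$ for a $\K$-valued cocycle $\eta$.

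The algebra $C^c_*(S)$ is $C_*(S)$ with last faces multiplied by $c$ of the last edge, and with products multiplied by $c$ of the last vertices. Thus $A_h=C_*^{c_h}(S)$, where $c_h=\exp\eta_h$ and
\[
\eta_h(\tau)=\int_\tau\theta_h,\qquad\eta_h(\alpha,\alpha')=0 .
\]
A \emph{twist} from $c$ to $c'$ is a map $a:S_0\to\K^*$ with $a(1)=1$ and
\begin{equation}\label{twist}
\frac{c'(\tau)}{c(\tau)}=\frac{a(\tau(1))}{a(\tau(0))},\qquad
\frac{c'(\alpha,\alpha')}{c(\alpha,\alpha')}=\frac{a(\alpha)a(\alpha')}{a(\alpha*\alpha')} .
\end{equation}
Multiplying each simplex by $a$ of its last vertex is then an isomorphism $C_*^{c'}(S)\to C_*^c(S)$. We write $V\mapsto V^a$ for restriction of modules along it.

\begin{defn}
An object of $\LPRep(\Loop)$ is a logarithmic curvature element $c$ with an object $V$ of $\Rep(C_*^c(S))^\infty$. The set of morphisms $(c,V)\to(c',W)$ is
\begin{equation}\label{homRep}
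\bigsqcup_aH^0\Hom_\infty(V^a,W)/\K^*,
\end{equation}
where $a$ runs over the twists from $c$ to $c'$. Composition multiplies the twists.
\end{defn}

\begin{lemma}\label{lines}
\begin{enumerate}
\item Holonomy $\Lambda\mapsto a_\Lambda$ is a bijection from isomorphism classes of line bundles of curvature $h'-h$ to twists from $c_h$ to $c_{h'}$.
\item Every logarithmic curvature element admits a twist from some $c_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{twist}, a twist from $c_h$ to $c_{h'}$ is an $H^0(A_{h'-h})$-module structure on $\K$ in which loops act invertibly. The holonomy of a line bundle of curvature $h'-h$ is such a structure. Every such structure arises in this way by Proposition \ref{es}, and it determines the line bundle by Proposition \ref{trans} in degree $0$.

For part 2, apply Proposition \ref{trans} with curvature $0$ to the trivial line bundle. A $\K$-valued cocycle $\eta$ is a closed degree $2$ endomorphism of the trivial $C_*(S)$-module. So $\eta=T(h)+db$ for a closed 2-form $h$ and a function $b:S_0\to\K$. Here $T(h)=\eta_h$, and evaluation at $(1,1)$ gives $b(1)=0$. The coboundary is, up to an overall sign, the additive form of \eqref{twist}. Hence $\exp(\pm b)$ is a twist from $c_h$ to $\exp\eta$.
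\end{proof}

\begin{theorem}\label{main}
The functors $\Phi_h$ induce an equivalence of categories
\[
\PF(M)\to\LPRep(\Loop).
\]
The functor $\mathrm{PRep}(M)$ of \cite[Section 5.4]{Ant} is an equivalence as well.
\end{theorem}

\begin{proof}
Enlarge $\LPRep(\Loop)$ by allowing all modules that are isomorphic in $H^0\Mod(C^c_*(S))$ to an object of $\Rep(C^c_*(S))^\infty$. This does not change it up to equivalence. By Theorem \ref{fixed}, we can then send $(h,E)$ to $(c_h,\Phi_h(E))$.

Let $\Lambda$ have curvature $h'-h$. Lemma \ref{theta}, applied to $\Lambda$, gives an isomorphism of complexes
\[
\chi_\Lambda:\Phi_{h'}(E\otimes\Lambda)\to\Phi_h(E)^{a_\Lambda}\otimes\Lambda_{x_0},\qquad
(\tau,\omega\otimes\ell)\mapsto(\tau,\omega\otimes\PT_\Lambda(\tau)\ell).
\]
By Lemma \ref{theta} again, the isomorphism $A_{h'}\to A_h$ defined by $a_\Lambda$ is $(\alpha,g)\mapsto(\alpha,g\,\PT_\Lambda(\alpha))$. So $\chi_\Lambda$ is $A_{h'}$-linear. It is natural in $E$ and $\Lambda$, and compatible with tensor products of line bundles, because parallel transport is. Therefore
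\[
(\Lambda,f)\mapsto(a_\Lambda,\,\Phi_{h'}(f)\circ\chi_\Lambda^{-1})
\]
defines a functor. The choice of a basis of $\Lambda_{x_0}$ disappears modulo $\K^*$.

By Lemma \ref{lines}(1), this functor matches the summands of \eqref{homPF} with those of \eqref{homRep}. By Theorem \ref{fixed} it is bijective on each summand. By Lemma \ref{lines}(2), every object of the target is isomorphic to one with curvature element $c_h$. By Theorem \ref{fixed}, that object lies in the essential image.

The functor $\mathrm{PRep}(M)$ is defined in the same way, with $\Rep(M)^\infty[h]$ in place of $\Phi_h$. The previous paragraph applies to it, with Corollary \ref{holRep} in place of Theorem \ref{fixed}.
\end{proof}

\begin{remark}
In \cite{Ant} the zero objects are omitted from both categories. This makes no difference. For any non-zero object $E$ of a cdg-category, the two-term object $E\to E$ with $\E_0=1$ and $\E_2=-R_E$ is contractible, so it can replace the zero object. If one instead omits all contractible objects, the theorem restricts to the remaining ones, since the equivalences for fixed curvature preserve and reflect contractibility.
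\end{remark}

\section{Curved $\infty$-local systems and twisted sheaves}\label{secSheaves}

\subsection{Ungraded curved local systems}

By Example \ref{exLoc}, an object of $\Loc(M)^{pre}[H]$ is flat precisely when
\begin{equation}\label{flatLoc}
p(\sigma_{0,2})=H(\sigma)\,p(\sigma_{1,2})\,p(\sigma_{0,1})\quad\text{for all 2-simplices }\sigma .
\end{equation}

\begin{lemma}\label{locLemma}
\begin{enumerate}
\item An $h$-bundle, with $p=\PT$, is a flat object of $\Loc(M)^{pre}[H]$.
\item For $h$-bundles $E,F$ there is an isomorphism $\Hom_{\Loc(U)}(E,F)\cong C^*(U;\Hom(E,F))$, natural in $U$. In particular, the closed degree $0$ morphisms are the parallel maps.
\item Every flat object is isomorphic to an $h$-bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Delta^2$ write $\sigma^*h=d\beta$. Transport for $\nabla$ is $\exp(-\int\beta)$ times transport for the flat connection $\nabla-\beta$. So \eqref{flatLoc} follows from Stokes' theorem.

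For part 2, send an $n$-cochain $f$ to $\sigma\mapsto\PT_F(\sigma_{0,n})^{-1}f(\sigma)$. Inner faces do not change the edge from the first to the last vertex. On the two outer faces, \eqref{flatLoc} absorbs the factor $H$. Thus $\nabla$ becomes $(-1)^{n+1}$ times the usual coboundary with local coefficients.

For part 3, let $X$ be flat and let $L$ be an $h$-bundle of rank one on $U_i$. The factors $H$ cancel in the transport on the spaces $\Hom(L_x,X_x)$. These therefore form an ordinary local system, which is constant since $U_i$ is a ball. Hence $X|_{U_i}$ is a sum of copies of $L$. By part 2, the transition maps between these descriptions are parallel bundle maps, and they define an $h$-bundle isomorphic to $X$.
\end{proof}

\subsection{The functor to twisted sheaves}

Choose 1-forms $\beta_i$ on $U_i$ with $d\beta_i=h$, and functions $h_{ij}=-h_{ji}$ with $dh_{ij}=\beta_j-\beta_i$. Put $L_i=(\K,d+\beta_i)$. The maps $\lambda_{ij}=e^{h_{ij}}:L_j\to L_i$ are parallel, and $\lambda_{ij}\lambda_{jk}=\check h_{ijk}\lambda_{ik}$ for constants $\check h_{ijk}$.

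\begin{defn}
A \emph{twisted sheaf} $\mathcal G$ consists of sheaves $\mathcal G_i$ of vector spaces on $U_i$ and isomorphisms $\phi_{ij}:\mathcal G_i\to\mathcal G_j$ on overlaps, with $\phi_{jk}\phi_{ij}=\check h_{ijk}\phi_{ik}$. Let $\D^{\check h}$ be the dg-category of bounded below complexes of injective twisted sheaves. Let $\D^{\check h}_{\mathrm{fclc}}$ be the full subcategory of complexes whose cohomology sheaves are locally constant of finite rank and almost all zero.
\end{defn}

The Godement resolution is linear and local, so it applies to twisted sheaves. Its terms are sheaves $\mathrm{Gd}(\mathcal G)$ of discontinuous sections, for which
\[
\Hom(\mathcal E|_U,\mathrm{Gd}(\mathcal G)|_U)=\prod_{x\in U}\Hom(\mathcal E_x,\mathcal G_x).
\]
Here each stalk is taken in one chosen $U_i$ containing $x$. The formula shows that $\mathrm{Gd}(\mathcal G)$ is injective, and that sheaves of homomorphisms into it are flabby. In particular, $H^0\D^{\check h}$ is the bounded below derived category of twisted sheaves.

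Let $\mathcal B(U)$ denote either $\PP(U)^\infty[h]$ or $\Loc(U)^\infty[H]$, and regard $h$-bundles as objects of both. For $X\in\mathcal B(M)$, sheafify the presheaves
\[
U\longmapsto\Hom_{\mathcal B(U)}(L_i|_U,X|_U),\qquad U\subset U_i,
\]
and glue them by precomposition with $\lambda_{ij}$. This gives a bounded below complex of twisted sheaves. Its total Godement resolution $J(X)$ defines a dg-functor $J:\mathcal B(M)\to\D^{\check h}$, and the construction commutes with restriction to open sets. For superconnections, the complex on $U_i$ is the sheaf of forms with differential $D-\beta_i$, so $H^0(J)$ is the functor of \cite[Section 7.2]{Ant}.

\begin{theorem}\label{sheaves}
Both dg-functors
\[
\PP(M)^\infty[h]\xrightarrow{\ J\ }\D^{\check h}_{\mathrm{fclc}}\xleftarrow{\ J\ }\Loc(M)^\infty[H]
\]
are quasi-equivalences. Consequently these three dg-categories and $\Rep(A_h)^\infty$ are all $A_\infty$-quasi-equivalent.
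\end{theorem}

\begin{proof}
For an $h$-bundle $E$, let $\Sol E$ be the twisted sheaf of parallel maps $L_i\to E$. The inclusion $\Sol E\to J(E)$ is a quasi-isomorphism, because balls are acyclic for de Rham and for singular cohomology. For $h$-bundles $E,F$, applying $J$ and restricting to $\Sol E$ gives a map of presheaves
\[
\Hom_{\mathcal B(U)}(E,F)\to\Hom(\Sol E|_U,J(F)|_U).
\]
The source has descent, by Lemma \ref{locLemma}(2) in the singular case. The target is a complex of flabby sheaves.

On a ball $U\subset U_i$, twisted sheaves are ordinary sheaves, and by additivity we may assume $E=F=L_i$. Then both sides have cohomology $H^*(U;\K)=\K$, and the map preserves $1$. By Lemma \ref{cech} it is a quasi-isomorphism on $M$. Since $J(F)$ is a bounded below complex of injectives, restriction from $J(E)$ to $\Sol E$ is a quasi-isomorphism too. So $J$ is quasi-fully faithful on $h$-bundles. By Lemma \ref{locLemma}(3), Theorem \ref{criterion} applies in both cases.

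It remains to identify the essential image. If $\mathcal G$ is locally constant of finite rank, the bundles $\mathcal G_i\otimes L_i$ glue along $\phi_{ij}\otimes\lambda_{ij}^{-1}$ to an $h$-bundle $E$ with $\Sol E\cong\mathcal G$. So the possible layers are exactly these sheaves. The layers of such a tower are the cohomology sheaves of the complex. Conversely, the truncations $\tau_{\ge n}$ give a tower for every object of $\D^{\check h}_{\mathrm{fclc}}$.

The last assertion follows from Theorem \ref{fixed} and (D2).
\end{proof}

\begin{corollary}\label{holLoc}
The holonomy functor $\mathcal{RH}(M)^\infty[h]$ of \cite[Section 4.4]{Ant} is a quasi-equivalence.
\end{corollary}

\begin{proof}
By definition it sends an $h$-bundle to its parallel transport, and a 0-form to its values. On an $n$-form $f$ and an $n$-simplex $\sigma$ with $n\ge1$, its linear term is $\pm\int g\,\hol_f$. The integral runs over a cube of paths from $\sigma_0$ to $\sigma_n$ which sweeps out $\sigma$ with degree one. The function $g$ solves $dg+\theta g=0$ and equals $1$ at the path along the edge $\sigma_{0,n}$.

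The proof of Lemma \ref{theta} applies to this family and gives $g\,\PT_F=\PT_F(\sigma_{0,n})$ on the whole cube. After removing this factor, we are left with $\pm\int_\sigma f$, computed in the flat trivialization of $\Hom(E,F)$ at $\sigma_0$. So, under Lemma \ref{locLemma}(2), the linear term is the de Rham map up to a sign in each degree. This is a quasi-isomorphism by Lemma \ref{cech}. Now apply Lemma \ref{locLemma}(3) and Corollary \ref{twoSplit}.
\end{proof}

\end{document}
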